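\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\lct{\operatorname{lct}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Divisors of exponential degree on simple abelian varieties]{Singularities of divisors of exponential degree on simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

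\begin{abstract}
Pareschi proved that divisors of degree $<g$ on a simple abelian $g$-fold have mild singularities. We study degrees exponential in $g$, on a class of abelian varieties containing all simple ones of odd prime dimension. We show that, if a prime divisor of degree $d$ does not have rational singularities, its minimal log canonical centers have dimension at most $5\log d$. We also extend Pareschi's theorem to exponential degree for reduced divisors whose resolution skips a suitable range of dimensions. The main tool is an analogue, for subvarieties of abelian varieties, of the upper bound theorem for spheres.
\end{abstract}
\maketitle

\setlength{\parskip}{.1 in}

A theorem of Pareschi (\cite{par}), conjectured by Debarre and Hacon (\cite{dh}), extends the results of Koll\'ar and Ein--Lazarsfeld on theta divisors (\cite[Theorem 17.13]{kollar}, \cite{el}) to polarizations $\ell$ of degree $\chi(\ell)<g$ on simple complex abelian varieties of dimension $g$. Namely, divisors representing $\ell$ are normal with rational singularities, and $\Q$-divisors representing $\ell$ with coefficients $<1$ are log terminal. Jiang and Liu (\cite{jl}) extended this to general polarized abelian varieties, and much finer results are now available in degree one (\cite{mp}, \cite{mengpopa}, \cite{hj}). On the other hand, the obvious non-normal divisors on simple abelian varieties have degree $2^{g-1}$, and one expects the true threshold to be exponential in $g$. Here we prove bounds of this order.

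We say that $A$ \emph{satisfies} (H) if $\mathrm{End}(A)\otimes\Q$ is a field and the ring of Hodge classes of $A$ is generated by divisors. This holds for very general polarized abelian varieties and for Jacobians of very general curves, or of very general hyperelliptic curves. By results of Tankeev and Ribet (\cite{ribet}), it also holds for \emph{every} simple abelian variety of odd prime dimension, and for every abelian variety of odd dimension with $\mathrm{End}(A)=\Z$.

We say that a reduced divisor has \emph{a gap at $m$} if there is a log resolution of the divisor and of its Jacobian ideal such that no exceptional prime divisor has image of dimension in $[m,2m]$. No condition is imposed in smaller or larger dimension.

\begin{theoremalpha}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $(A,\ell)$ be a $g$-dimensional polarized abelian variety satisfying \emph{(H)}, and let $m$ be a positive integer such that
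\[\chi(\ell)\le e^m\qquad\text{and}\qquad m\le\varepsilon g.\]
\begin{enumerate}
\item An effective divisor $E$ representing $\ell$ is prime. If it has a gap at $m$, it is normal with rational singularities.
\item If $p\ge2$ and $D$ is a reduced divisor representing $p\ell$ with a gap at $m$, the pair $(A,\frac1pD)$ is log terminal.
\end{enumerate}
\end{theoremalpha}

For example, if the images of the exceptional divisors have at most $r$ distinct dimensions, the conclusions hold as soon as $1+\log\chi(\ell)\le 3^{-r}\varepsilon g$. We have not been able to remove the gap assumption, so the exponential bound for all divisors is not established here. The next result makes no assumption on the divisor. For a $\Q$-class $\ell$ we write $\chi(\ell)=\ell^g/g!$.

\begin{theoremalpha}\label{centers}
Let $\Delta$ be a non-zero effective $\Q$-divisor on a simple $g$-dimensional abelian variety $A$, with log canonical threshold $c$. Let $Z$ be a minimal log canonical center of $(A,c\Delta)$, of dimension $n\ge1$ and codimension $k\ge2$.
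\begin{enumerate}
\item One has $\chi(c\Delta)\ge\bigl(\frac{g}{8en}\bigr)^{n/2}$.
\item If $A$ satisfies \emph{(H)}, then $\chi(c\Delta)\ge(3/2)^{n/2}$.
\item If $A$ satisfies \emph{(H)} and $5k\le g$, then
\[\chi(c\Delta)^{1/g}\ge 2\,(4k)^{-1/(2k)}\,\frac{g-3k}{g-2k}.\]
\end{enumerate}
\end{theoremalpha}

Suppose that $\Delta$ represents $\ell$ and is either a prime divisor without rational singularities, or a $\Q$-divisor with $\lfloor\Delta\rfloor=0$ which is not log terminal. Then $c\le1$ and the minimal centers have codimension $\ge2$. Under (H), item (2) says that they all satisfy
\[\dim Z\le5\log\chi(\ell).\]
The corresponding estimate in \cite{dh} and \cite{par} is $\dim Z\le\chi(\ell)-2$. Item (3) gives $\chi(\ell)\ge(2-o(1))^g$ when $k\to\infty$ and $k/g\to0$.

Both theorems rest on the following statement about ideal sheaves, valid on any abelian variety. The terminology is recalled in \S1.

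\begin{theoremalpha}\label{basic}
Let $\ell$ be an ample $\Q$-class on a $g$-dimensional abelian variety, and let $Z$ be a subvariety of dimension $n\ge1$ with rational singularities. Assume that $\I_Z\langle\ell\rangle$ is GV and that $K_Z\cdot\ell^{n-1}\le\ell^n\cdot Z$. Then, for all integers $0\le j\le(n+1)/2$,
\[\binom{n/2}{j}\,\frac{\ell^n\cdot Z}{n!}\le\binom g{n-j}\chi(\ell).\]
\end{theoremalpha}

For $j=0$ the bound on the degree has order $g^n\chi(\ell)$, while for $j=n/2$ it has order $g^{n/2}\chi(\ell)$. The same halving occurs in the upper bound theorem for spheres (\cite{stanley}), and in the bound of Huneke and Watanabe for the multiplicity of $F$-pure Gorenstein rings (\cite{hw}). Those results use an Artinian reduction, which is not available here because $Z$ need not be arithmetically Cohen--Macaulay. Instead, we apply the Eisenbud--Schreyer decomposition of cohomology tables on \'etale covers of $Z$, and pass to the limit as in Pardini's covering trick (\cite{pardini}). Theorem \ref{centers} follows by comparing Theorem \ref{basic} with lower bounds for the degree of $Z$. For Theorem \ref{main} we show, by counting jets, that a slight increase of the coefficients produces a center of dimension $\ge m$. The gap then allows us to apply a version of Theorem \ref{basic} to that center.

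\section{Background on $\Q$-twisted sheaves and log canonical centers}

We work over $\mathbb C$. Let $\ell$ be an ample $\Q$-class on $A$, and let $\mu_b$ be multiplication by $b$. Following \cite{jp}, for a coherent sheaf $\F$ and $x\in\Q$ we set
\[\chi(\F\langle x\ell\rangle)=\int_A\mathrm{ch}(\F)\,e^{x\ell}.\]
The $\Q$-twisted sheaf $\F\langle x\ell\rangle$ is IT(0) if $\mu_b^*\F\otimes M$ has no higher cohomology whenever $M$ is a line bundle of class $b^2x\ell$. It is GV if and only if $\F\langle x'\ell\rangle$ is IT(0) for all rational $x'>x$ (\cite[Theorem 5.2]{jp}). The reader may take this as the definition. By Nadel vanishing, $\J(\Delta)\langle\ell\rangle$ is GV for every effective $\Q$-divisor $\Delta$ representing $\ell$.

Fix a very ample line bundle $\OO_A(1)$ with class proportional to $\ell$. For $b$ sufficiently divisible, $\mu_b^*\ell$ is the class of $\OO_A(N)$, where $N=N(b)$ is an integer tending to infinity with $b$, and
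\begin{equation}\label{scale}
\chi\bigl((\mu_b^*\F)(s)\bigr)=b^{2g}\,\chi\bigl(\F\langle\tfrac sN\ell\rangle\bigr).
\end{equation}

\begin{lemma}\label{coeff}
Let $X$ be a subscheme of $A$ such that $\I_X\langle\ell\rangle$ is GV. Then the coefficient of $x^i$ in $\chi(\OO_X\langle(1+x)\ell\rangle)$ is at most $\binom gi\chi(\ell)$.
\end{lemma}
\begin{proof}
The sheaf $\G=(\mu_b^*\I_X)(N+g+1)$ is $0$-regular, and so are its restrictions $\G_i$ to general linear sections of codimension $i$. By Newton's formula,
\[\chi(\G(s))=\sum_i h^0(\G_i)\binom{s+i-1}{i},\]
a polynomial in $s$ with non-negative coefficients. Put $s=Nx$, divide by $b^{2g}$ and let $b\to\infty$. By (\ref{scale}), the polynomial
\[\chi(\I_X\langle(1+x)\ell\rangle)=(1+x)^g\chi(\ell)-\chi(\OO_X\langle(1+x)\ell\rangle)\]
has non-negative coefficients.
\end{proof}

A vector bundle $\mathcal S$ on $\PP^r$ is \emph{supernatural} if its Hilbert polynomial has distinct integer roots $z_1>\dots>z_r$, and $H^i(\mathcal S(s))\ne0$ exactly when $z_i>s>z_{i+1}$. Here $z_0=+\infty$ and $z_{r+1}=-\infty$.

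\begin{theorem}[Eisenbud--Schreyer, {\cite[Theorem 0.5]{es}}]\label{ES}
For every vector bundle $\mathcal E$ on $\PP^r$, the table $(h^i(\mathcal E(s)))_{i,s}$ is a finite positive linear combination of tables of supernatural bundles.
\end{theorem}

We use the following facts about log canonical centers on smooth varieties (\cite{kawamata}, and \cite{fg} for the local case).

\begin{theorem}\label{subadj}
Let $Z$ be a minimal log canonical center of a log canonical pair $(Y,\Delta)$, with $Y$ smooth. Then $Z$ is normal with rational singularities. Assume that $Y$ is projective, and let $H$ be an ample $\Q$-class.
\begin{enumerate}
\item \emph{(Subadjunction)} $(K_Y+\Delta+H)_{|Z}\equiv K_Z+\Delta_Z$ with $\Delta_Z$ effective.
\item \emph{(Tie-breaking)} There is an effective $\Delta'\equiv\Delta+H$ such that $(Y,\Delta')$ is log canonical and $Z$ is its only log canonical center.
\end{enumerate}
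\end{theorem}

\begin{theorem}[Cluckers--Koll\'ar--Musta\c t\u a, \cite{ckm}]\label{CKM}
A hypersurface $f=0$ in a smooth variety has rational singularities if and only if $\lct((f)+J_f^2)>1$, where $J_f$ is generated by the partial derivatives of $f$.
\end{theorem}

Finally, every $n$-dimensional subvariety $Z$ of a simple abelian variety is geometrically non-degenerate: no non-zero decomposable holomorphic $n$-form on $A$ vanishes on $Z$ (\cite[Lemma II.12]{ran}).

\section{Proof of Theorems \ref{main}, \ref{centers} and \ref{basic}}

\noindent\textbf{Proof of Theorem \ref{basic}. }
For $0\le j\le(r+1)/2$ we set
\[G(k,r,j)=\binom{k+j}{j}\prod_{i=0}^{j-1}\frac{r/2-i}{r-i}.\]
Theorem \ref{basic} is the case $m=0$ of inequality (\ref{upper}) below. As usual, a set of negative dimension is empty.

\begin{proposition}\label{ubt}
Let $Z\subset A$ be a subvariety of dimension $n$ and codimension $k$. Let $0\le m\le n$ and $r=n-m$. Let $X$ be a subscheme such that $\I_X\langle\ell\rangle$ is GV. Assume that, outside a closed set $\Sigma$ of dimension $<m$, the scheme $X$ is equal to $Z$ and has rational singularities. If $r\ge1$, assume also that $K_Z\cdot\ell^{n-1}\le\ell^n\cdot Z$.

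Then the $m$-th derivative of $P(y)=\chi(\OO_X\langle y\ell\rangle)$ can be written as
\begin{equation}\label{bernstein}
P^{(m)}(y)=\frac{\ell^n\cdot Z}{r!}\sum_{u=0}^r\beta_u\,y^u(y-1)^{r-u},
\end{equation}
with $\beta_u\ge0$, $\sum\beta_u=1$ and $\sum u\beta_u\ge r/2$. Moreover, for $0\le j\le(r+1)/2$,
\begin{equation}\label{upper}
G(k,r,j)\,\frac{\ell^n\cdot Z}{n!}\le\binom gn\chi(\ell).
\end{equation}
\end{proposition}

\begin{proof}
Formula (\ref{bernstein}) is trivial for $r=0$, so let $r\ge1$. Let $Z'$ be the intersection of $\mu_b^{-1}(X)$ with $m$ general members of $|\OO_A(1)|$. It misses $\mu_b^{-1}(\Sigma)$. Hence it has pure dimension $r$ and rational singularities, and in particular it is Cohen--Macaulay. Kawamata--Viehweg vanishing on a resolution gives
\begin{equation}\label{left}
H^i(\OO_{Z'}(s))=0\qquad\text{for }i<r,\ s<0.
\end{equation}
By the GV hypothesis, $(\mu_b^*\OO_X)(s)$ has no higher cohomology for $s>N$. Cutting $m$ times we obtain
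\begin{equation}\label{right}
H^i(\OO_{Z'}(s))=0\qquad\text{for }i>0,\ s>N+m.
\end{equation}

The direct image of $\OO_{Z'}$ under a finite linear projection to $\PP^r$ is a vector bundle, to which we apply Theorem \ref{ES}. Each supernatural table in the decomposition satisfies (\ref{left}) and (\ref{right}). Therefore its roots lie in $[-r,N+m+r]$. Indeed, if $z_1>N+m+r$, some integer $s$ with $N+m<s<z_1$ is not a root, and this contradicts (\ref{right}). In the same way, $z_r<-r$ contradicts (\ref{left}).

Thus the polynomial $\chi(\OO_{Z'}(Ny))$ is a positive combination of products $\prod_{i=1}^r(y-\rho_i)$, with all $\rho_i$ in the interval
\[[\rho_-,\rho_+]=\Bigl[-\frac rN,\ 1+\frac{m+r}N\Bigr].\]
Each factor is a convex combination of $y-\rho_-$ and $y-\rho_+$. So $\chi(\OO_{Z'}(Ny))$ is a non-negative combination of the polynomials $(y-\rho_-)^u(y-\rho_+)^{r-u}$. On the other hand, by (\ref{scale}), the Hilbert polynomial of $Z'$ is the $m$-th backward difference of $s\mapsto b^{2g}P(s/N)$. Hence
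\[\lim_{b\to\infty}b^{-2g}N^m\chi(\OO_{Z'}(Ny))=P^{(m)}(y).\]
The leading coefficient of the limit is $(\ell^n\cdot Z)/r!$. This proves (\ref{bernstein}), with $\beta_u\ge0$ and $\sum\beta_u=1$.

Since $\dim\Sigma\le n-2$, Riemann--Roch gives
\[P(y)=\frac{\ell^n\cdot Z}{n!}\,y^n-\frac{K_Z\cdot\ell^{n-1}}{2(n-1)!}\,y^{n-1}+\cdots.\]
Comparing the coefficients of $y^{r-1}$ in (\ref{bernstein}), we find
\[\sum_u(r-u)\beta_u=\frac r2\cdot\frac{K_Z\cdot\ell^{n-1}}{\ell^n\cdot Z}\le\frac r2,\]
that is, $\sum u\beta_u\ge r/2$.

Now let $r\ge0$, and consider the coefficient of $x^{r-j}$ in $P^{(m)}(1+x)$. By (\ref{bernstein}) and Lemma \ref{coeff},
\[\frac{\ell^n\cdot Z}{r!}\sum_u\beta_u\binom uj\le\frac{(n-j)!}{(r-j)!}\binom g{n-j}\chi(\ell).\]
For $j\ge1$, the function of $u$ equal to $\binom uj$ for $u\ge j-1$, and to $0$ for $u\le j-1$, is convex and non-decreasing. By Jensen's inequality the sum is at least $\binom{r/2}j$, and this also holds for $j=0$. Rearranging, we get (\ref{upper}).
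\end{proof}

\noindent\textbf{Proof of Theorem \ref{centers}. }
We need two lower bounds for degrees. For curves, the first one is classical (see \cite{debarre}).

\begin{lemma}\label{degree}
If $A$ satisfies \emph{(H)}, then for every ample $\Q$-class $\ell$ and every subvariety $Z$ of dimension $n<g$,
\[\frac{\ell^n\cdot Z}{n!}\ge\binom gn\chi(\ell)^{n/g}.\]
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\ell$ is integral. We view it as an alternating form on $\Lambda=H_1(A,\Z)$. Let $F$ be the totally real field fixed by the Rosati involution. Then $\ell$ is the trace of an $F$-bilinear symplectic form, so $\Lambda_\Q=W\oplus W'$ for two Lagrangian $F$-subspaces. Choose bases of $W_\R$ and $W'_\R$ consisting of eigenvectors for $F$, with dual coordinates $\xi_s$ and $\eta_s$, such that $\ell=\sum_{s=1}^g\xi_s\wedge\eta_s$.

The space $\mathrm{NS}(A)_\R$ is spanned by the components $\ell_i$ of $\ell$ on the eigenspaces of $F$. They are semipositive, and they are the partial sums of $\sum\xi_s\wedge\eta_s$ over the blocks of a partition of $\{1,\dots,g\}$. By (H), with $k=g-n$,
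\[[Z]=\sum_{|S|=k}a_S\prod_{s\in S}\xi_s\wedge\eta_s,\]
where $a_S$ depends only on the number of elements of $S$ in each block. Thus $a_S$ is a positive multiple of the integral over $Z$ of a non-zero monomial of degree $n$ in the $\ell_i$. Such a monomial is a positive combination of forms $i^{n^2}\omega\wedge\bar\omega$ with $\omega$ decomposable. Since $A$ is simple, $a_S>0$.

Put $\Lambda_0=\Lambda\cap W$. The form $\ell$ pairs $\Lambda_0$ with $\Lambda/\Lambda_0$, and the determinant of this pairing is, up to sign, the Pfaffian $\chi(\ell)$. Likewise $[Z]$ induces an integral pairing between $\bigwedge^k\Lambda_0$ and $\bigwedge^k(\Lambda/\Lambda_0)$. In our real bases it is diagonal, with entries $\pm a_S$. Its determinant on the lattices is a non-zero integer, so
\[\chi(\ell)^{\binom{g-1}{k-1}}\prod_Sa_S\ge1.\]
Since $(\ell^n\cdot Z)/n!=\chi(\ell)\sum_Sa_S$, we conclude by the inequality between arithmetic and geometric means.
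\end{proof}

\begin{lemma}\label{volume}
Let $Z$ be a subvariety of dimension $0<n<g$ of a simple abelian variety, and let $\widetilde Z$ be a resolution. Then $\vol(K_{\widetilde Z})\ge n!\,\bigl(\frac g{2n}\bigr)^n$.
\end{lemma}
\begin{proof}
We first show that $p_g(\widetilde Z)\ge(g/n)^n$, choosing a metric as in operator scaling (\cite{gurvits}). For a semipositive Hermitian form $h$ on $T_0A$, with associated $(1,1)$-form $\omega_h$, put $f(h)=\int_Z\omega_h^n$. By the Khovanskii--Teissier inequalities, $f^{1/n}$ is concave. By geometric non-degeneracy and compactness of the Grassmannian, $f(h)$ is at least a positive constant times the product of the $n$ largest eigenvalues of $h$. Hence $f$ has a minimum $h_0$ on $\{\det h=1\}$. The differential of $f^{1/n}$ at $h_0$ is proportional to the trace with respect to $h_0$. So concavity and homogeneity give
\[f(h)\le f(h_0)\,(\tr_{h_0}h/g)^n.\]

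For a smooth point $z\in Z$, let $\tau_z\in\bigwedge^nT_0A$ be an $h_0$-unit generator of $\bigwedge^nT_zZ$. Let $\nu$ be the probability measure $\omega_{h_0}^n/f(h_0)$ on $Z$. Taking for $h$ the squared norm of the orthogonal projection to $T_wZ$, we get
\[\int_Z|\langle\tau_z,\tau_w\rangle|^2\,d\nu(z)\le(n/g)^n.\]
Therefore the semipositive operator $\rho=\int\tau_z\tau_z^*\,d\nu$ satisfies $\tr\rho=1$ and $\tr\rho^2\le(n/g)^n$. So its rank is at least $(g/n)^n$. This rank is the dimension of the span of the $\tau_z$, that is, the rank of $H^0(\Omega^n_A)\to H^0(\omega_{\widetilde Z})$.

Since $Z$ is not fibred in tori, $\chi(\omega_{\widetilde Z})>0$ (\cite[Theorem 3]{el}). By generic vanishing, $\omega_{\widetilde Z}\otimes\alpha$ has a non-zero section for every $\alpha\in\mathrm{Pic}^0\widetilde Z$. Hence $h^0(\omega_{\widetilde Z}^2\otimes\alpha)\ge p_g(\widetilde Z)$. The Clifford--Severi inequality (\cite{bps}) says that $\vol(M)\ge n!\min_\alpha h^0(M\otimes\alpha)$ for every line bundle $M$ on an $n$-fold of maximal Albanese dimension. Applying it to $M=\omega_{\widetilde Z}^2$ proves the lemma.
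\end{proof}

\begin{corollary}\label{pairs}
Assume that $A$ satisfies \emph{(H)}. Let $\Delta$ be an effective $\Q$-divisor. Assume that, outside a closed set of dimension $<m$, the pair $(A,\Delta)$ is log canonical with a unique log canonical center. Let $Z$ be the closure of this center, of dimension $m+r$, with $r\ge0$, and codimension $k$. Then
\begin{equation}\label{key}
\chi(\Delta)\ge G(k,r,j)^{g/k}\qquad\text{for }0\le j\le(r+1)/2.
\end{equation}
If $k\ge2$, then $\chi(\Delta)\ge(3/2)^{r/2}$.
\end{corollary}
\begin{proof}
The class $\ell$ of $\Delta$ is ample, because $A$ is simple. We check that the zero scheme $X$ of $\J(\Delta)$ satisfies the hypotheses of Proposition \ref{ubt}. Outside the given closed set, $X$ is equal to $Z$, and it has rational singularities by Theorem \ref{subadj}. If $r\ge1$, let $Y$ be the intersection of $m$ general members of $|\OO_A(1)|$. Then $Z\cap Y$ is the only center of the log canonical pair $(Y,\Delta_{|Y})$. Subadjunction on $Y$, with $H$ tending to $0$, gives the required inequality for $K_Z$. Now (\ref{key}) follows from (\ref{upper}) and Lemma \ref{degree}.

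The case $j=0$ gives the last assertion when $r=0$. Let $r\ge1$, $k\ge2$, $q=\min(k,r)$ and $j=\lceil q/4\rceil$. In the product defining $G$, the first factor is $1/2$ and the others are at least $1/3$. So
\begin{equation}\label{Gbound}
G(k,r,j)\ge\frac32\cdot3^{-j}\binom{k+j}j.
\end{equation}
We claim that this is at least $(3/2)^{q/2}$. For $q=1$ the claim follows from $k\ge2$. For $q\ge2$ we may replace $k$ by $q$. The values of the right-hand side for $q=2,\dots,8$ are then
\[\tfrac32,\quad 2,\quad\tfrac52,\quad\tfrac72,\quad\tfrac{14}3,\quad6,\quad\tfrac{15}2,\]
and they satisfy the claim. For $q\ge5$, passing from $q$ to $q+4$ multiplies the value by
\[\frac13\cdot\frac{q+j+5}{j+1}\prod_{i=1}^4\frac{q+j+i}{q+i}\ge\frac43\Bigl(\frac76\Bigr)^4>\frac94.\]
This proves the claim. We conclude because $qg/k\ge r$.
\end{proof}

We can now prove Theorem \ref{centers}. By tie-breaking, for every rational $\delta>0$ there is a log canonical pair of class $(1+\delta)c\Delta$ whose only center is $Z$. We apply the above results to it, with $m=0$, and let $\delta\to0$.

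\noindent\emph{Proof of (1). }
Let $\ell$ be the class of $(1+\delta)c\Delta$. Theorem \ref{subadj} shows that Proposition \ref{ubt} applies to $X=Z$, and that $\ell^n\cdot Z\ge\vol(K_{\widetilde Z})$. For $x>0$, Lemma \ref{coeff}, formula (\ref{bernstein}), Jensen's inequality and Lemma \ref{volume} give
\[(1+x)^g\chi(\ell)\ge P(1+x)\ge\frac{\ell^n\cdot Z}{n!}\bigl(x(1+x)\bigr)^{n/2}\ge\Bigl(\frac g{2n}\Bigr)^nx^{n/2}.\]
Take $x=n/(2g)$.

\noindent\emph{Proof of (2) and (3). }
Item (2) is the last assertion of Corollary \ref{pairs}. For (3), take $j=k$ in (\ref{key}) and use
\[G(k,n,k)\ge\frac{4^k}{\sqrt{4k}}\cdot\frac1{2^k}\Bigl(\frac{n-2k}{n-k}\Bigr)^k.\]
This completes the proof of Theorem \ref{centers}.

The same argument with $j=0$ applies to centers of any dimension, and gives $\chi(c\Delta)\ge1$. Since $c\le g/\mathrm{mult}_x\Delta$, under (H) we have
\begin{equation}\label{mult}
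\mathrm{mult}_x\Delta\le g\,\chi(\Delta)^{1/g}
\end{equation}
for all effective $\Delta$ and all $x\in A$.

\begin{remark}
(a) The constant $2$ in Theorem \ref{centers}(3) is the best that can follow from the hypotheses of Theorem \ref{basic}. Let $Z=W_n$ in the Jacobian $(J,\theta)$ of a very general curve. Then $Z$ has rational singularities (\cite{kempf}), $\I_Z\langle\theta\rangle$ is GV (\cite{pp}), and $K_Z\cdot\theta^{n-1}=\frac{2k}{k+1}\,\theta^n\cdot Z$. So the hypotheses hold for $\ell=2\theta$, which has degree $2^g$.

(b) No extension of Pareschi's theorem to all divisors can reach degree $2^{g-1}$, for $g\ge2$. Indeed, the image of an irreducible theta divisor under an isogeny of degree $2$ has that degree and is not normal.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{main}. }
Throughout the proof, $g/m$ is larger than a suitable absolute constant, which we do not try to optimize. Put $\vartheta=4m/g$. A divisor representing $\ell$ is prime (compare \cite[Proposition 2]{dh}). Otherwise it would be a sum of two ample divisors, and the Brunn--Minkowski inequality would give $\chi(\ell)\ge2^g$. We assume that (1) or (2) fails and derive a contradiction.

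\noindent\emph{Step 1. There is an effective $\Q$-divisor $\Delta\equiv a\ell$, with $1\le a\le1+7\vartheta$ and coefficients $\le1-\vartheta$, such that $(A,\Delta)$ is not log terminal. It has a log resolution $\pi\colon Y\to A$ such that no exceptional prime divisor has image of dimension in $[m,2m]$.}

In case (2) we take $\Delta=\frac1pD$. In case (1), let $f$ be a theta function defining $E$, and let $\mathfrak a=(f)+J_f$ be the Jacobian ideal. For $\tau\in H^0(\OO_A(3E))$ and a constant vector field $\partial$, the functions $f\tau$ and $3\tau\,\partial f-f\,\partial\tau$ are sections of $\OO_A(4E)$. They generate $\mathfrak a\otimes\OO_A(4E)$. Let $\Gamma$ be a general member of the resulting linear system, whose base locus has codimension $\ge2$, and put
\[\Delta=(1-\vartheta)E+2\vartheta\,\Gamma.\]
By Theorem \ref{CKM} there is a divisorial valuation $v$, of log discrepancy $A(v)$, with $v(E)\ge A(v)$ and $2v(\mathfrak a)\ge A(v)$. Hence $v(\Delta)\ge A(v)$. By Bertini's theorem, $\Gamma$ is reduced and the resolution given by the gap assumption is a log resolution of $\Delta$.

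\noindent\emph{Step 2. The zero scheme $X$ of $\J=\J((1+\vartheta)\Delta)$ has dimension $\ge m$.}

Let $v$ be a divisorial valuation with $v(\Delta)\ge A(v)$. After a translation, its center contains the origin. We have $v(\J)>\vartheta A(v)$, so $\lct_0(\J)<1/\vartheta$. The same inequality holds for $\J'=\J+\mathfrak m_0^s$ with $s\gg0$.

Let $z_1,\dots,z_g$ be linear coordinates on the universal cover of $A$. Order monomials by degree and then lexicographically, and let $\mathrm{in}(h)$ be the smallest monomial of a germ $h$. As in \cite{dfem}, semicontinuity gives $\lct(\mathrm{in}\,\J')<1/\vartheta$. By Howald's formula (\cite[\S9.3.C]{laz}), there are weights $w_i\ge0$, with $\sum w_i=1$, such that all monomials of $\mathrm{in}\,\J'$ have weight $>\vartheta$. Call $z_i$ \emph{light} if $w_i\le2/g$. At least $g/2$ variables are light, and
\begin{equation}\label{light}
\text{no monomial of degree $2m$ in the light variables lies in }\mathrm{in}\,\J'.
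\end{equation}

Let $L$ represent $\ell$, and put $y=1000$ and $u=y\,\chi(\ell)^{1/g}$. The sections of $L^y$ have $u^g$ distinct initial monomials. By (\ref{mult}), these have degree $\le gu$. The number of monomials of degree $\le gu$ in $q$ given variables is at most
\[(1+1/u)^{gu}(1+u)^q\le e^g(1+u)^q,\]
as one sees by evaluating their generating series at $u/(1+u)$. So the number of those involving at most $3g/4$ of the $g$ variables is at most $(2e)^g(1+u)^{3g/4}$. This is less than $u^g$, since $u\ge1000$. Hence there is a theta function $\sigma\in H^0(L^y)$ such that $\mathrm{in}(\sigma)$ involves more than $3g/4$ variables. At least $g/4$ of them are light.

Let $\tau$ be a theta function for a translate of $L$, with $\tau(0)\neq0$. The factor of automorphy of $z\mapsto\sigma(z+\zeta)\,\tau(z-y\zeta)$ does not depend on $\zeta$. Therefore the bilinear (Hirota) derivatives
\[\sigma_\gamma(z)=\partial_\zeta^\gamma\bigl(\sigma(z+\zeta)\,\tau(z-y\zeta)\bigr)_{|\zeta=0}\]
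are sections of a single line bundle $M$, of class $(y+1)\ell$. If $z^\gamma$ divides $\mathrm{in}(\sigma)$, the Leibniz rule gives $\mathrm{in}(\sigma_\gamma)=\mathrm{in}(\sigma)/z^\gamma$. Thus every divisor of $\mathrm{in}(\sigma)$ is the initial monomial of a section of $M$. Consider the divisors which are products of $2m$ distinct light variables. By (\ref{light}), the corresponding sections are linearly independent modulo $\J$, so
\[h^0(\OO_X\otimes M)\ge\binom{\lceil g/4\rceil}{2m}\ge\Bigl(\frac g{8m}\Bigr)^{2m}.\]

Suppose that $\dim X<m$. By Nadel vanishing, $h^0(\OO_X\otimes M)=\chi(\OO_X\otimes M)$. The class $\ell'$ of $(1+\vartheta)\Delta$ satisfies $\chi(\ell')\le e^{8\vartheta g}\chi(\ell)\le e^{33m}$. The class of $M$ is $(1+x)\ell'$, with $0<x\le y$. Lemma \ref{coeff} then gives
\[h^0(\OO_X\otimes M)\le\chi(\ell')\sum_{i<m}\binom giy^i\le e^{33m}\Bigl(\frac{eyg}m\Bigr)^m.\]
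The two estimates are incompatible for $g/m$ large.

\noindent\emph{Step 3. Conclusion.}

Let $F_i$ be the exceptional divisors of $\pi$ and the remaining components of $\pi^*\Delta$. Write $K_Y=\sum k_iF_i$ and $\pi^*\Delta=\sum b_iF_i$. Choose small positive rationals $\delta_i$ such that $\vartheta\pi^*\ell-\sum\delta_iF_i$ is ample and the numbers
\[c_i=\frac{k_i+1}{b_i+\delta_i}\]
are distinct. Let $B$ be a general effective $\Q$-divisor with small coefficients in that ample class, and put $\Delta'=\Delta+\pi_*(B+\sum\delta_iF_i)$. Then
\[\Delta'\equiv(a+\vartheta)\ell\qquad\text{and}\qquad\pi^*\Delta'=B+\sum(b_i+\delta_i)F_i.\]

Let $c$ be the smallest $c_i$ among the $F_i$ with $\dim\pi(F_i)\ge m$, say $c=c_1$. By Step 2, $c<1+\vartheta$. Since $(1+\vartheta)(1-\vartheta)<1$ and the $\delta_i$ are small, $F_1$ is exceptional. So $Z=\pi(F_1)$ has codimension $k\ge2$. By the gap assumption, it has dimension $m+r$ with $r>m$. Outside the union of the $\pi(F_i)$ of dimension $<m$, the pair $(A,c\Delta')$ is log canonical and $Z$ is its only center. Hence Corollary \ref{pairs} applies to $c\Delta'$, whose degree satisfies
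\begin{equation}\label{final}
\chi(c\Delta')\le e^{9\vartheta g}\chi(\ell)\le e^{37m}.
\end{equation}

If $k\le g/2$, then $r\ge g/4$, and the corollary gives $\chi(c\Delta')\ge(3/2)^{g/8}$. If $k>g/2$, we take $j=\lceil m/4\rceil$ in (\ref{key}). Since $j-1<r/4$, the estimate (\ref{Gbound}) holds for this $j$, and
\[\chi(c\Delta')\ge\Bigl(\frac k{3j}\Bigr)^j\ge\Bigl(\frac g{6m}\Bigr)^{m/4}.\]
For $g/m$ large, both bounds contradict (\ref{final}). This proves Theorem \ref{main}.

\end{document}
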